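# A short proof that the facial order on torsion classes is a semidistributive lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson proved that the facial semistable order of a τ-tilting finite algebra is a semidistributive lattice. This order is the poset of wide intervals of torsion classes, compared at both endpoints. We give a short proof, using only elementary properties of torsion pairs, that the wide intervals of *any* abelian length category form a complete and completely semidistributive lattice. Hanson's theorems on cover relations and on the partition into sublattices follow, as does his conjecture on covers.

## 1. Introduction

Let $\mathcal A$ be an essentially small abelian category whose objects have finite length. A *torsion class* is a full subcategory containing $0$ and closed under quotients and extensions. For a class of objects $\mathcal C$, put
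$$\mathcal C^\perp=\{Y:\operatorname{Hom}(C,Y)=0\text{ for all }C\in\mathcal C\}.$$

An interval $I=[\mathcal U_I,\mathcal T_I]$ in the lattice $\operatorname{tors}\mathcal A$ of torsion classes has *heart* $\mathcal H_I=\mathcal T_I\cap\mathcal U_I^\perp$. Following Asai and Pfeifer [AP], we call $I$ *wide* if $\mathcal H_I$ is a wide subcategory, that is, closed under kernels, cokernels and extensions. Let $\mathsf{WI}(\mathcal A)$ be the set of wide intervals, ordered by
$$I\le J\iff \mathcal U_I\subseteq\mathcal U_J\ \text{ and }\ \mathcal T_I\subseteq\mathcal T_J.$$

This is Hanson's *binuclear interval order* on $\operatorname{tors}\mathcal A$. If $\mathcal A=\operatorname{mod}A$ for a τ-tilting finite algebra $A$, it is also his *facial semistable order*. Section 4 gives these identifications.

### Previous results

The facial weak order was shown to be a lattice for symmetric groups by Krob, Latapy, Novelli, Phan and Schwer, and for finite Coxeter groups in [DHP]. For simplicial arrangements it is a semidistributive lattice [DHMP]. The lattice $\operatorname{tors}\mathcal A$ itself is completely semidistributive [DIRRT]. For the facial order on torsion classes, the best result I know is the following.

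**Theorem (Hanson [H, Theorem 6.4 and Corollary 7.16]).** *If $A$ is a τ-tilting finite algebra, its facial semistable order $\mathsf{WI}(\operatorname{mod}A)$ is a semidistributive lattice.*

I know of no proof other than Hanson's. For the lattice property, he analyses cover relations through stability conditions, reduces to wide subcategories, and checks the Björner–Edelman–Ziegler criterion in three cases. For semidistributivity, he classifies the join- and meet-irreducible elements and lifts the $\kappa$-bijection of $\operatorname{tors}\mathcal A$. Both parts use finiteness.

For general $\mathcal A$, he shows that $\mathsf{WI}(\mathcal A)$ can be partitioned into completely semidistributive lattices, which are sublattices *if* $\mathsf{WI}(\mathcal A)$ is a lattice [H, Theorem 8.4].

### What is new

A complete lattice is *completely semidistributive* if it and its opposite both have the following property: whenever $x\wedge y_i=z$ for all members of a nonempty family $(y_i)$, also $x\wedge\bigvee_i y_i=z$.

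**Theorem 1.** *For every abelian length category $\mathcal A$, the poset $\mathsf{WI}(\mathcal A)$ is a complete, completely semidistributive lattice.*

The idea is to replace the upper endpoint $\mathcal T_I$ by the class
$$\mathcal Q_I=\{X\in\mathcal T_I:\text{ every proper quotient of }X\text{ lies in }\mathcal U_I\}.$$
Here a *proper quotient* of $X$ is $X/X'$ with $X'\neq0$. In the coordinates $(\mathcal U_I,\mathcal Q_I)$, meets are intersections. Semidistributivity then reduces to the distributivity of a three-element chain.

The proof occupies Sections 2 and 3 and is self-contained. It uses no cover relations, stability conditions, τ-tilting theory or lattice-theoretic criteria. Nor does it assume that $\operatorname{tors}\mathcal A$ is semidistributive.

### Credit for the ingredients

The objects of $\mathcal Q_I\setminus\mathcal U_I$ are minimal extending objects in the sense of [BCZ]. The two lemmas of Section 2 are variants of facts in [AP, §§4–6], and the induction in Lemma 3 is in the style of Ringel [R]. We prove both lemmas in full. Objects of minimal length are a standard tool for $\operatorname{tors}\mathcal A$ [DIRRT], and the signs in Section 3 are analogous to the covectors in [DHMP]. Hanson had determined what a meet of two intervals must be if it exists [H, Lemma 2.10]. No result of [H] is used below.

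## 2. Two lemmas

We use the following elementary facts about a torsion class $\mathcal T$.

- Every object $X$ has a *torsion part* $X'\in\mathcal T$ whose *torsion-free quotient* $X/X'$ lies in $\mathcal T^\perp$.
- The class $\mathcal T^\perp$ is closed under subobjects and extensions, and $\mathcal T\cap\mathcal T^\perp=0$.
- The smallest torsion class $\mathsf T(\mathcal C)$ containing a class $\mathcal C$ satisfies $\mathsf T(\mathcal C)^\perp=\mathcal C^\perp$.

By considering the torsion-free quotient, we see that
$$\text{if all proper quotients of }X\text{ lie in }\mathcal T,\text{ then }X\in\mathcal T\text{ or }X\in\mathcal T^\perp.\tag{1}$$

For a wide interval $I$, let $\mathcal S_I$ be the class of simple objects of the abelian length category $\mathcal H_I$.

**Lemma 2.** *Let $I$ be a wide interval.*

*(a) If $f:X\to Y$ is a morphism with $X\in\mathcal T_I$ and $Y\in\mathcal U_I^\perp$, then $\operatorname{coker}f\in\mathcal U_I^\perp$.*

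*(b) We have $\mathcal Q_I=\mathcal U_I\sqcup\mathcal S_I$ and $\mathcal T_I=\mathsf T(\mathcal Q_I)$.*

*Proof.* (a) Put $Z=\operatorname{im}f$, and let $E/Z$ be the $\mathcal U_I$-torsion part of $Y/Z$. Both $Z$ and $E$ lie in $\mathcal T_I$ and are subobjects of $Y$, so both lie in $\mathcal H_I$. Hence $E/Z\in\mathcal H_I\cap\mathcal U_I=0$.

(b) Clearly $\mathcal U_I\subseteq\mathcal Q_I$. An object of $\mathcal Q_I\setminus\mathcal U_I$ lies in $\mathcal H_I$ by (1). It has no nonzero proper quotient in $\mathcal H_I$, so it is simple there.

Conversely, let $X\in\mathcal S_I$ and let $Y$ be a proper quotient of $X$. The $\mathcal U_I$-torsion-free quotient of $Y$ is a proper quotient of $X$ lying in $\mathcal H_I$, so it is zero. Thus $Y\in\mathcal U_I$, and $X\in\mathcal Q_I$.

Finally, the $\mathcal U_I$-torsion-free quotient of any object of $\mathcal T_I$ lies in $\mathcal H_I$, and so is filtered by objects of $\mathcal S_I$. Hence $\mathcal T_I=\mathsf T(\mathcal Q_I)$. ∎

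**Lemma 3.** *Let $\mathcal U$ be a torsion class and $\mathcal Q\supseteq\mathcal U$ a class of objects closed under isomorphism. Suppose that for every $S\in\mathcal Q$:*

*(i) every proper quotient of $S$ lies in $\mathcal U$;*

*(ii) if $S\subseteq Y$ and $Y\in\mathcal U^\perp$, then $Y/S\in\mathcal U^\perp$.*

*Then $[\mathcal U,\mathsf T(\mathcal Q)]$ is wide.*

*Proof.* The heart $\mathcal H$ is closed under extensions. By (i), a morphism from an object of $\mathcal Q$ to an object of $\mathcal H$ is zero or monic. In either case its cokernel lies in $\mathcal H$, by (ii).

Let $f:X\to Y$ be a morphism in $\mathcal H$. We show that its kernel and cokernel lie in $\mathcal H$, by induction on the length of $X$. The case $X=0$ is trivial. Otherwise $X\notin\mathsf T(\mathcal Q)^\perp=\mathcal Q^\perp$, so $X$ has a nonzero subobject $S\in\mathcal Q$. Note that $S\in\mathcal H$.

By the first paragraph, the induced map $f':X/S\to Y/f(S)$ is a morphism in $\mathcal H$, and $S\cap\ker f$ is $0$ or $S$. We have $\operatorname{coker}f\cong\operatorname{coker}f'$ and an exact sequence
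$$0\to S\cap\ker f\to\ker f\to\ker f'\to0.$$
The induction hypothesis for $f'$ finishes the proof. ∎

## 3. Proof of Theorem 1

Directly from the definition, $I\le J$ implies $\mathcal Q_I\subseteq\mathcal Q_J$.

### Meets

Let $I_i=[\mathcal U_i,\mathcal T_i]$ be any family of wide intervals. Put
$$\mathcal U=\bigcap_i\mathcal U_i,\qquad \mathcal Q=\bigcap_i\mathcal Q_{I_i},\qquad K=[\mathcal U,\mathsf T(\mathcal Q)].$$
We use Lemma 3 to show that $K$ is wide. The inclusion $\mathcal U\subseteq\mathcal Q$ and condition (i) are clear.

For (ii), let $S\in\mathcal Q$ be a subobject of $Y\in\mathcal U^\perp$, and let $E/S$ be the $\mathcal U$-torsion part of $Y/S$. We must show that $E/S=0$, and may assume $E\ne0$. As $E\subseteq Y$, we have $E\notin\mathcal U$, so $E\notin\mathcal U_i$ for some $i$. Let $p:E\to E'$ be the $\mathcal U_i$-torsion-free quotient of $E$. It is nonzero.

The cokernel of $p|_S:S\to E'$ lies in $\mathcal U_i^\perp$ by Lemma 2(a). It is also a quotient of $E/S\in\mathcal U_i$, so it is zero. Thus $E'$ is a quotient of $S$. It is not a proper quotient, because $E'\notin\mathcal U_i$. So $p|_S$ is an isomorphism, and $E=S\oplus\ker p$. Therefore $E/S$ embeds in $Y$, and $E/S\in\mathcal U\cap\mathcal U^\perp=0$.

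Hence $K$ is wide, and it is clearly a lower bound of the $I_i$. Any lower bound $L$ satisfies $\mathcal U_L\subseteq\mathcal U$ and $\mathcal Q_L\subseteq\mathcal Q$. By Lemma 2(b), $\mathcal T_L=\mathsf T(\mathcal Q_L)\subseteq\mathsf T(\mathcal Q)$, so $L\le K$. Thus $K$ is the meet.

Taking $L=K$ gives $\mathcal Q_K\subseteq\mathcal Q$, and (i) gives the reverse inclusion. We have proved that all meets exist and that
$$\mathcal U_{\bigwedge I_i}=\bigcap_i\mathcal U_{I_i},\qquad \mathcal Q_{\bigwedge I_i}=\bigcap_i\mathcal Q_{I_i}.\tag{2}$$

### Joins

The map $I\mapsto[\mathcal T_I^\perp,\mathcal U_I^\perp]$ is an order-reversing bijection $\mathsf{WI}(\mathcal A)\to\mathsf{WI}(\mathcal A^{\mathrm{op}})$. It preserves hearts and their simple objects. So all joins exist. Writing $\mathcal R_I=\mathcal T_I^\perp\sqcup\mathcal S_I$, formula (2) for $\mathcal A^{\mathrm{op}}$ reads
$$\mathcal T_{\bigvee I_i}^\perp=\bigcap_i\mathcal T_{I_i}^\perp,\qquad \mathcal R_{\bigvee I_i}=\bigcap_i\mathcal R_{I_i}.\tag{3}$$

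### Semidistributivity

Suppose $I\wedge J_i=K$ for all members of a nonempty family $(J_i)$. Put $L=I\wedge\bigvee_iJ_i$, so that $L\geq K$, and suppose $L\ne K$. By Lemma 2(b), the class
$$(\mathcal U_L\setminus\mathcal U_K)\cup(\mathcal Q_L\setminus\mathcal Q_K)$$
is nonempty. Choose $X$ of minimal length in it. Then $X\neq0$. The proper quotients of $X$ lie in $\mathcal U_L$, and hence in $\mathcal U_K$ by minimality.

Let $M\ge K$ be a wide interval. The proper quotients of $X$ lie in $\mathcal U_M\subseteq\mathcal T_M$, so (1) gives $X\in\mathcal Q_M$ or $X\in\mathcal T_M^\perp$. Thus $X$ lies in exactly one of
$$\mathcal U_M,\qquad\mathcal S_M,\qquad\mathcal T_M^\perp.$$
Define $\sigma(M)$ to be $1$, $0$ or $-1$ accordingly.

The conditions $\sigma(M)=1$ and $\sigma(M)\ge0$ mean $X\in\mathcal U_M$ and $X\in\mathcal Q_M$ respectively. So by (2), $\sigma$ sends nonempty meets to minima. Likewise, by (3), it sends nonempty joins to maxima. Hence
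$$\sigma(L)=\min\bigl(\sigma(I),\max_i\sigma(J_i)\bigr)=\max_i\min\bigl(\sigma(I),\sigma(J_i)\bigr)=\sigma(K).$$
But $\sigma(L)>\sigma(K)$ by the choice of $X$. This contradiction shows that $L=K$. The dual law follows by passing to $\mathcal A^{\mathrm{op}}$. ∎

## 4. Identification with Hanson's orders

This section only matches definitions. The same identifications are made in [H, Theorem 3.1 and Remark 4.18].

### Binuclear intervals

By a *neighbour* of a torsion class we mean a neighbour in the Hasse diagram of $\operatorname{tors}\mathcal A$. Asai and Pfeifer [AP, Theorem 5.2] prove:

**(AP)** An interval $[\mathcal U,\mathcal T]$ is wide if and only if $\mathcal T$ is the join of $\mathcal U$ and its upper neighbours in the interval. This holds if and only if $\mathcal U$ is the meet of $\mathcal T$ and its lower neighbours in the interval.

Hanson calls an interval *binuclear* when the last two conditions hold. So his binuclear interval order on $\operatorname{tors}\mathcal A$ is $\mathsf{WI}(\mathcal A)$.

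### Semistable intervals

Let $A$ be a finite-dimensional algebra. An additive map $\theta:K_0(\operatorname{mod}A)\to\mathbb R$ defines an interval $I_\theta=[\mathcal T_\theta,\overline{\mathcal T}_\theta]$. Its endpoints consist of the modules all of whose nonzero quotients have $\theta>0$, respectively $\theta\geq0$. The heart is the wide subcategory of $\theta$-semistable modules (see [AP, §1]). The *facial semistable order* is the subposet of $\mathsf{WI}(\operatorname{mod}A)$ formed by the $I_\theta$.

All presilting and silting complexes below are basic, 2-term, and taken up to isomorphism. For a presilting complex $N$, put
$$\mathcal G(N)=\operatorname{Fac}H^0(N),\qquad I(N)=[\mathcal G(N),{}^\perp H^{-1}(\nu N)],$$
where $\nu$ is the Nakayama functor. We use four standard facts.

**(F1)** We have $I_\theta=I(N)$ exactly when $\theta$ lies in the relative interior of the $g$-vector cone of $N$. The map $N\mapsto I(N)$ is injective. See [A, Theorem 1.3], which builds on work of Yurikusa and of Brüstle, Smith and Treffinger.

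**(F2)** The map $P\mapsto\mathcal G(P)$ is a bijection from silting complexes to functorially finite torsion classes. The endpoints of $I(N)$ are functorially finite, and $\mathcal G(P)\in I(N)$ exactly when $N$ is a summand of $P$. See [AIR, Theorems 2.7, 2.10, 3.2 and Proposition 2.9].

**(F3)** The neighbours of $\mathcal G(P)$ are the classes $\mathcal G(\mu_XP)$, where the mutation $\mu_XP$ replaces one indecomposable summand $X$ of $P$. Every torsion class strictly above $\mathcal G(P)$ contains an upper neighbour, and every one strictly below is contained in a lower neighbour. See [AIR, Theorem 2.18] and [DIJ, Theorem 3.1 and Example 3.5].

**(F4)** The algebra $A$ is τ-tilting finite if and only if all its torsion classes are functorially finite [DIJ, Theorem 3.8], if and only if its $g$-vector fan is complete [A, Theorem 1.6].

The following description is known (compare [AP, §6]). We include the short deduction.

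**Lemma 4.** *Let $P$ be silting, and let $D$ be the set of its indecomposable summands $X$ with $\mathcal G(\mu_XP)\supsetneq\mathcal G(P)$. For a set $E$ of indecomposable summands, let $P_E$ be obtained from $P$ by deleting them.*

*Then $E\mapsto I(P_E)$ is an order isomorphism from the subsets of $D$ to the wide intervals with bottom $\mathcal G(P)$. It is an order anti-isomorphism from the sets disjoint from $D$ to the wide intervals with top $\mathcal G(P)$.*

*Proof.* The interval $I(P_E)$ is wide by (F1). By (F2), it contains $\mathcal G(P)$, and it contains $\mathcal G(\mu_XP)$ exactly when $X\in E$. If $E\subseteq D$, it contains no lower neighbour of $\mathcal G(P)$, so its bottom is $\mathcal G(P)$ by (F3).

By (AP), the wide intervals with bottom $\mathcal G(P)$ are determined by the sets of upper neighbours they contain, and are ordered by inclusion of these sets. We have just realized every such set. The second statement is symmetric. ∎

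If $A$ is τ-tilting finite, then (F4), (F2) and Lemma 4 show that every wide interval is some $I(N)$, and hence some $I_\theta$. So the facial semistable order is all of $\mathsf{WI}(\operatorname{mod}A)$, and **Theorem 1 gives Hanson's theorem in full**.

For other algebras, Theorem 1 concerns all wide intervals. We do not claim that the $I_\theta$ alone form a lattice.

## 5. Two consequences

### The partition into sublattices

Every wide subcategory $\mathcal W$ of $\mathcal A$ is the heart of some wide interval [AP, Proposition 6.3]. So the sets $\mathcal C(\mathcal W)=\{I:\mathcal H_I=\mathcal W\}$ partition $\mathsf{WI}(\mathcal A)$. The next statement is [H, Theorem 8.4], with its sublattice assertion now unconditional.

**Corollary 5.** *Each $\mathcal C(\mathcal W)$ is closed under nonempty meets and joins in $\mathsf{WI}(\mathcal A)$, and so is a completely semidistributive lattice. Moreover $\mathcal C(0)\cong\operatorname{tors}\mathcal A$.*

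*Proof.* Let $\mathcal S$ be the class of simple objects of $\mathcal W$, and let $K$ be the meet of a nonempty family $(I_i)$ in $\mathcal C(\mathcal W)$. By (2) and Lemma 2(b),
$$\mathcal Q_K=\bigcap_i(\mathcal U_{I_i}\sqcup\mathcal S)=\mathcal U_K\sqcup\mathcal S.$$
Thus $\mathcal S_K=\mathcal S$. A wide subcategory is the extension closure of its simple objects, so $\mathcal H_K=\mathcal W$. Joins are dual. Finally, $\mathcal C(0)$ consists of the intervals $[\mathcal T,\mathcal T]$. ∎

### Cover relations

Let $A$ be any finite-dimensional algebra, and let $N,N'$ be presilting. Call $N'$ a *successor* of $N$ if, for some indecomposable $X$, one of the following holds:

- $N'=N\oplus X$, and $I(N)$ and $I(N')$ have the same top (the Bongartz completions agree);
- $N=N'\oplus X$, and $I(N)$ and $I(N')$ have the same bottom (the co-Bongartz completions agree).

**Corollary 6.** *The elements covering $I(N)$ in $\mathsf{WI}(\operatorname{mod}A)$ are exactly the $I(N')$ with $N'$ a successor of $N$. Every wide interval $J>I(N)$ satisfies $J\ge I(N')$ for some successor $N'$.*

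*Proof.* Write $I=I(N)$. The wide intervals with the same bottom as $I$ form an order-convex subset, as do those with the same top. By Lemma 4 and (F1), both subsets are finite, and the elements covering $I$ in them are exactly the $I(N')$ with $N'$ a successor. It therefore suffices, given $J>I$, to find a wide interval $K$ with $I<K\le J$ that has the same bottom or the same top as $I$.

If $\mathcal U_J=\mathcal U_I$, take $K=J$. Otherwise (F3) gives an upper neighbour $\mathcal V$ of $\mathcal U_I$ with $\mathcal V\subseteq\mathcal U_J$.

- If $\mathcal V\not\subseteq\mathcal T_I$, take $K=[\mathcal U_I,\mathcal T_I\vee\mathcal V]$, which is wide by (AP).
- If $\mathcal V\subseteq\mathcal T_I$, take $K=I\vee[\mathcal V,\mathcal V]$, whose top is $\mathcal T_I$ by (3).

In both cases $I<K\le J$. ∎

Each $I(N')$ is of the form $I_\theta$, so these are also exactly the elements covering $I(N)$ in the facial semistable order. This recovers the cover theorem [H, Theorem 5.4]. Corollary 6 also proves [H, Conjecture 5.9], read with the necessary hypothesis $J\neq I(N)$.
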